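# Transition form factors and distribution amplitudes of pseudoscalar mesons in the chiral quark model with gluon exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\gamma^*\gamma^*\to(\pi,\eta,\eta')$ form factors at large momentum transfer are obtained in closed form in a chiral quark model with rainbow-ladder gluon exchange. All leading logarithms of the meson ladder and of both quark-photon ladders are summed, for any ratio of the photon virtualities. The known quark-model formula is the zeroth order of the result, and one-loop QCD evolution is its first order. A conservation law makes the QCD limit exact when the initial distribution amplitude is $6x(1-x)$. For every other amplitude, some moment extracted from the form factor is unbounded. For one real photon and the Nambu–Jona-Lasinio amplitudes, $Q^2\mathcal F$ itself is unbounded, and its growth exponent is found. The terms responsible are artifacts of the ladder approximation and can now be subtracted.

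## 1. Introduction

Chiral quark models describe a light meson by a quark-meson vertex, and so they can supply the soft part of a hard exclusive amplitude. Dorokhov, Volkov and Yudichev [1], following [2], applied the Nambu–Jona-Lasinio (NJL) and instanton models to the transitions $\gamma^*\to P\gamma^*$, with $P=\pi,\eta,\eta'$. They found that the quark triangle takes the lowest-order form of perturbative QCD, and read off the distribution amplitudes (DA). Momentum-dependent quark masses and gauge-invariant vertices were included later [3]. These models contain no hard gluons, so Efremov–Radyushkin–Brodsky–Lepage (ERBL) evolution [4] has to be imposed from outside, as in [5].

Gluon exchange is part of the dynamics in the rainbow-ladder approach, where it dresses the meson vertex and both photon vertices. Its asymptotics has been only partly known:

- Maris and Tandy [6] derived the limit for equal photon virtualities.
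- Raya et al. [7] treated a real photon with a vertex Ansatz and an imposed evolution factor. They noted that the ladder misses part of the anomalous dimensions and anticipated a logarithmic mismatch with QCD.
- Eichmann et al. [8] solved for the vertices numerically. Their extrapolation suggested that vector-meson poles alter the ERBL limit, and they left open whether the limit is really modified.
- Xing, Kang and Chang [9] recently included the first-order Wilson-line attachment in ladder moments of the pion. At leading power, the dressing of a photon vertex consists of attachments of this kind.

Here the three ladders are summed analytically, to leading power in $1/Q^2$ and in the leading-logarithmic approximation (LLA). This extends the formula of [1] to all orders in $\alpha_s\ln Q^2$. It shows that the ERBL limit is an exact but unstable solution of the ladder model.

Sect. 2 fixes the notation. In Sect. 3 we define the model, solve the vertex equation, and calculate the form factor, the moments of the DA and the real-photon limit. The last section compares the results with earlier work and states their range of validity.

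## 2. The $\gamma^*\to P\gamma^*$ transition form factor

For space-like photon virtualities $Q_1^2,Q_2^2$ and quark momentum fraction $x$, put

$$Q^2=Q_1^2+Q_2^2,\quad \omega=\frac{Q_1^2-Q_2^2}{Q^2},\quad \bar x=1-x,\quad \xi=2x-1,\quad D(x)=1-\omega\xi. \tag{1}$$

Up to power corrections the form factor is $\mathcal F_P=f_PJ/Q^2$, where $f_P$ is the decay constant as defined in [1]. Without gluon exchange,

$$J(\omega)=\frac43\int_0^1dx\,\frac{\varphi_0(x)}{D(x)}. \tag{2}$$

The DA $\varphi_0$ refers to the model scale $\mu_0$. It is symmetric under $x\leftrightarrow\bar x$ and normalized to one:

$$\varphi_0(x)=6x\bar x\sum_{m=0,2,\dots}a_mC_m^{3/2}(\xi),\qquad a_0=1. \tag{3}$$

Logarithms are measured by

$$t=\frac{C_F}{2\pi}\int_{\mu_0^2}^{Q^2}\frac{dl^2}{l^2}\,\alpha_s(l^2)=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0^2)}{\alpha_s(Q^2)}, \tag{4}$$

with $C_F=4/3$ and $\beta_0=11-2n_f/3$. The same integral up to an intermediate scale is denoted by $s$. The LLA is the limit $\alpha_s(\mu_0^2)\to0$ at fixed $t$.

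In QCD, where the doubly virtual form factor is now known to two loops [10], the LLA amounts to replacing $a_m$ by $a_m\exp(-d_m^{\rm QCD}t)$ in (2), with [4]

$$d_m^{\rm QCD}=d_m+2\sum_{j=2}^{m+1}\frac1j,\qquad d_m=\frac12-\frac1{(m+1)(m+2)}. \tag{5}$$

As $t\to\infty$, $J$ then approaches the ERBL limit

$$J^{\rm as}(\omega)=\frac2{\omega^2}-\frac{1-\omega^2}{\omega^3}L,\qquad L=\ln\frac{1+\omega}{1-\omega}. \tag{6}$$

In particular, $J^{\rm as}(0)=4/3$ and $J^{\rm as}(1)=2$.

The NJL amplitudes of [1], for cut-off $\Lambda$ and constituent mass $M_a$ ($a=u,s$), are

$$\varphi_a(x)=\frac{\theta(\xi_a-|\xi|)}{N_a}\ln\frac{1-|\xi|}{1-\xi_a},\quad \xi_a=\frac{\Lambda^2}{\Lambda^2+M_a^2},\quad N_a=-\xi_a-\ln(1-\xi_a). \tag{7}$$

The pion DA is $\varphi_u$. Those of $\eta$ and $\eta'$ are normalized linear combinations of $\varphi_u$ and $\varphi_s$. The gluon ladder does not mix flavors and all formulas below are linear in $\varphi_0$, so the three mesons are treated together.

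## 3. The transition form factor in the ladder model

### 3.1. The model

The quarks interact in two ways. The first is a soft interaction of the NJL or instanton type, of which we need only two properties:

1. It binds a meson whose wave function is concentrated at momenta $\lesssim\mu_0$ and has the DA $\varphi_0$.
2. Its corrections to a propagator or a photon vertex fall off as a power when a quark virtuality becomes large.

For $|\omega|=1$ we also require $\varphi_0/(x\bar x)$ to be bounded, as it is in (7).

The second interaction is Landau-gauge gluon exchange,

$$\mathcal D_{\alpha\beta}(r)=\frac{4\pi C_F\alpha_s(r^2)}{r^2}\Big(\delta_{\alpha\beta}-\frac{r_\alpha r_\beta}{r^2}\Big), \tag{8}$$

with a coupling that runs at one loop above $\mu_0$ and stays weak below it. At large $r^2$ this is the kernel used in [6–8].

We use the Euclidean metric, with $\hat k=\gamma\cdot k$, $\int_k=\int d^4k/(2\pi)^4$ and $r=l-k$. Let $p$ be the meson momentum, $q_1+q_2+p=0$, and $\chi(k)=S(k)\Gamma_P(k)S(k-p)$. The ladder equations are

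$$\Gamma_P(l)=(\text{soft})-\int_k\mathcal D_{\alpha\beta}(r)\,\gamma_\alpha\chi(k)\gamma_\beta, \tag{9}$$

$$\Gamma_\mu(k+q,k)=\gamma_\mu+(\text{soft})-\int_l\mathcal D_{\alpha\beta}(r)\,\gamma_\alpha S(l+q)\Gamma_\mu(l+q,l)S(l)\gamma_\beta. \tag{10}$$

The amplitude is the triangle

$$\mathcal T_{\mu\nu}\propto\int_k{\rm tr}\big[\Gamma_\nu(k-p,k+q_1)\,S(k+q_1)\,\Gamma_\mu(k+q_1,k)\,\chi(k)\big] \tag{11}$$

plus an equal crossed term. In the Landau gauge the quark field and the vertex have no one-loop ultraviolet logarithms. In the LLA, therefore, $S(l)=-i\hat l/l^2$ for $|l|\gg\mu_0$, and loop momenta above $Q$ do not contribute.

We take as input the standard twist counting for this process ([11], Sect. II A), applied order by order in $\alpha_s$. The leading power comes from a hard subgraph that contains both photon vertices and is joined to the rest by one quark pair and any number of twist-zero gluons. For a real photon there are two more regimes: long-distance propagation in the photon channel, and a soft quark between the photons. Both are power suppressed.

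Let $n$ be the null vector in the $(p,q_1)$ plane with $n\cdot p=1$, and take $\mu,\nu$ transverse to this plane. At leading twist, a quark line carrying the photon momentum and a loop momentum $|l|\ll Q$ becomes

$$S(l+q_1)\to-\frac i2\,\kappa(y)\,\hat n,\qquad y=n\cdot l,\qquad \kappa(y)=\frac{D'(y)}{D(y)}=-\frac{2\omega}{D(y)}. \tag{12}$$

The point $\omega=0$ is reached by continuity.

One integration rule suffices. Since $n^2=0$, the angular average of $(n\cdot l)^j$ vanishes for $j\ge1$. After the shift $l\to l+c$, the logarithmic part ($\doteq$) of the basic integral is

$$\int_l\frac{4\pi C_F\alpha_s\,f(n\cdot l)}{[(l-c)^2+\Delta]^2}\doteq\frac12\int ds\,f(n\cdot c). \tag{13}$$

This holds for any polynomial $f$, and hence for every order of the expansion in $\omega$. A dependence of $f$ or $\alpha_s$ on $s$ does not affect the shift, because differentiating it costs a power of $\alpha_s$ without a logarithm.

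### 3.2. The quark-photon vertices

Insert (12) into (10), multiply from the left by $\hat n$, and use $\hat n\gamma_\alpha\hat n=2n_\alpha\hat n$. Displaying only the softer momentum of the vertex, we get

$$\hat n\Gamma_\mu(k)=\hat n\gamma_\mu+\int_l4\pi C_F\alpha_s\,\kappa(y)\;\hat n\Gamma_\mu(l)\,\frac{\hat l}{l^2}\Big[\frac{\hat n}{r^2}-\frac{(n\cdot r)\,\hat r}{r^4}\Big]. \tag{14}$$

Only this projection enters (11), because the middle propagator there is proportional to $\hat n$. The region $|l|\ll|k|$ is suppressed by $l^2/k^2$, so the logarithm comes from $|k|\ll|l|\ll Q$.

Equation (14) closes on the structure

$$\hat n\Gamma_\mu=W\,\hat n\gamma_\mu=-W\,\gamma_\mu\hat n .$$

Here $W$ depends on $x=n\cdot k$ and on $\tau=t-s$, with $s$ taken at the scale $|k|$. To see this, consider the two terms in the bracket.

In the first term, $\hat n\hat l\hat n=2y\hat n$. Combining $l^2$ and $r^2$ with a Feynman parameter $u$ gives (13) with $c=uk$, so that $y=ux$.

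In the second term, write $\hat l\hat r/l^2=1-\hat l\hat k/l^2$. The unit part is of the form (13) with $c=k$, where the factor $n\cdot r$ vanishes. The other part contains $\hat n\hat l/(l^2r^4)$. After the shift, its piece linear in $\hat l$ averages to $\hat n\hat n=0$, and the remaining piece converges at large $l$. The second term thus gives no logarithm.

We obtain

$$\partial_\tau W(x,\tau;\omega)=\frac1x\int_0^xdy\,y\,\kappa(y)\,W(y,\tau;\omega),\qquad W|_{\tau=0}=1. \tag{15}$$

So for $\omega\neq0$ the ladder vertex does not become bare at large $Q^2$. By charge conjugation, the other vertex gives the factor $\bar W=W(\bar x,\tau;-\omega)$.

The functions $U=xW$ and $\bar U=\bar x\bar W$ obey one and the same equation,

$$\partial_x\partial_\tau U=\kappa U,\qquad \partial_x\partial_\tau\bar U=\kappa\bar U,\qquad U|_{x=0}=\bar U|_{x=1}=0, \tag{16}$$

with $U=x$ and $\bar U=\bar x$ at $\tau=0$. The solutions are

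$$U=\int_0^xdy\,I_0\Big(2\sqrt{\tau\ln\tfrac{D(x)}{D(y)}}\Big),\qquad \bar U=\int_x^1dy\,I_0\Big(2\sqrt{\tau\ln\tfrac{D(x)}{D(y)}}\Big). \tag{17}$$

Indeed, the Bessel function $I_0(2\sqrt{\tau z})=\sum_j(\tau z)^j/(j!)^2$ is reproduced by $\partial_\tau\partial_z$ and equals 1 when $\tau z=0$. Bessel functions are familiar from ladder sums in the double-logarithmic approximation [12].

### 3.3. Meson transition form factor

Define the DA of the ladder wave function at the scale $\mu$, corresponding to $s$, by

$$\int_{|k|<\mu}{\rm tr}[\hat n\gamma_5\chi(k)]\,f(n\cdot k)={\rm const}\int_0^1dx\,\varphi(x,s)f(x). \tag{18}$$

Then $\varphi(x,0)=\varphi_0(x)$. By (9), a shell of hard momenta $l$ contributes the same integral over the softer momenta $k$, with $\hat nf(n\cdot k)$ replaced by

$$\int_l\mathcal D_{\alpha\beta}(r)\,\frac{\gamma_\beta(\hat l-\hat p)\,\hat n\,\hat l\,\gamma_\alpha}{l^2(l-p)^2}\,f(n\cdot l).$$

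In the $\delta_{\alpha\beta}$ term the numerator is $-2\hat l\hat n(\hat l-\hat p)$. After the shift by $c=uk+vp$, its logarithmic part is $l^2\hat n$. The Feynman measure is $2\,du\,dv$, so (13) gives $\hat n\,ds\int du\,dv\,f(ux+v)$.

In the gauge term, use $\hat l\hat r/l^2=1-\hat l\hat k/l^2$ and the analogous identity for $\hat r(\hat l-\hat p)$. As in Sect. 3.2, only the unit parts produce a logarithm. They give $-\tfrac12\hat n\,ds\,f(x)$.

For $\psi=\varphi/(x\bar x)$ this means

$$\partial_s\psi=\big(\mathcal K-\tfrac12\big)\psi,\qquad \mathcal Kf(x)=\!\!\int\limits_{u,v\ge0,\ u+v\le1}\!\!\!du\,dv\,f(ux+v)=\int_0^1dy\,\frac{g(x,y)}{x\bar x}f(y), \tag{19}$$

where $g(x,y)=\min(x,y)\min(\bar x,\bar y)$. This is the known exchange part of the ERBL kernel [4]. The operator $\mathcal K$ is symmetric with weight $x\bar x$, and it maps $x^m$ to $x^m/[(m+1)(m+2)]$ plus lower powers. Hence the component $C_m^{3/2}$ of $\psi$ decays as $e^{-d_ms}$.

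In the triangle, $\Gamma_\nu\hat n\Gamma_\mu=W\bar W\,\gamma_\nu\hat n\gamma_\mu$, and the part antisymmetric in $\mu,\nu$ is proportional to $\hat n\gamma_5$. Each shell of the $k$ integral in (11) is therefore given by (18) with $f=W\bar W/D$ at $\tau=t-s$. Adding the soft region and all shells, with the normalization fixed by (2), we find

$$\boxed{\,J(\omega,t)=\frac43\int_0^1\frac{dx}{D(x)}\Big[\psi(x,0)\,(U\bar U)(x,t)+\int_0^tds\,\partial_s\psi(x,s)\,(U\bar U)(x,t-s)\Big].} \tag{20}$$

Together with (17) and (19), this is the complete leading-logarithmic sum. At $t=0$ it reduces to the result (2) of [1].

The first order in $t$ provides a check. For $h=1/D$ one has $h(x)\kappa(y)=[h(y)-h(x)]/(x-y)$. The term linear in $t$ is thus obtained from (2) by replacing $h(x)$ with

$$t\int_0^1dy\Big[\frac yx\Big(1+\frac1{x-y}\Big)\theta(x-y)+\frac{\bar y}{\bar x}\Big(1+\frac1{y-x}\Big)\theta(y-x)\Big]\big[h(y)-h(x)\big]. \tag{21}$$

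This is the full ERBL kernel. At $\omega=1$ it gives $t\,h(x)(\tfrac32+\ln\bar x)$, in agreement with the one-loop coefficient function ([11], Eq. (2.21)).

At higher orders the ladder lacks the crossed and non-Abelian graphs of QCD. Nevertheless, (16) has a conservation law. With a dot for $\partial_\tau$,

$$\frac d{d\tau}\int_0^1dx\,\kappa\,U\bar U=\int_0^1dx\,\big(\dot U\,\partial_x\dot{\bar U}+\dot{\bar U}\,\partial_x\dot U\big)=\big[\dot U\dot{\bar U}\big]_{x=0}^{x=1}=0. \tag{22}$$

For $\varphi_0=6x\bar x$ we have $\psi=6$ at all $s$. Since $\kappa\propto1/D$, it follows that *for the asymptotic DA the two vertex ladders cancel to all orders, and $J(\omega,t)=J^{\rm as}(\omega)$.*

For a general DA write $J=J^{\rm as}+\sum_{m\ge2}a_mJ_m$ and take $0<\omega<1$. Introduce $\sigma=\ln[D(0)/D(x)]\in[0,L]$. Then

$$x=\frac{1+\omega}{2\omega}(1-e^{-\sigma}),\qquad \bar x=\frac{1-\omega}{2\omega}(e^{L-\sigma}-1),\qquad \frac{dx}{D}=\frac{d\sigma}{2\omega},$$

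and (16) becomes $\dot U=-\int_0^\sigma U\,d\sigma'$ and $\dot{\bar U}=\int_\sigma^L\bar U\,d\sigma'$. The Laplace transforms of $U$ in $\sigma$ and of $\bar U$ in $L-\sigma$ are, respectively,

$$\frac{1+\omega}{2\omega}\,\frac{e^{-\tau/\nu}}{\nu(\nu+1)},\qquad \frac{1-\omega}{2\omega}\,\frac{e^{\tau/\nu}}{\nu(\nu-1)}. \tag{23}$$

Since $\xi=[1-(1+\omega)e^{-\sigma}]/\omega$, we can expand $C_m^{3/2}(\xi)=\sum_{j=0}^mc_{mj}(\omega)e^{-j\sigma}$. The $x$ integral in (20) is then a Laplace convolution, in which $e^{-j\sigma}$ shifts $\nu$ to $\nu+j$ in the first factor of (23). The dependence on $\tau$ is exponential, so the $s$ integral is elementary. The result is

$$J_m(\omega,t)=\frac{1-\omega^2}{\omega^3}\sum_{j=0}^mc_{mj}(\omega)\oint\frac{d\nu}{2\pi i}\,\frac{e^{\nu L}\,R_m\big(\tfrac{j}{\nu(\nu+j)},t\big)}{(\nu-1)\nu(\nu+j)(\nu+j+1)}, \tag{24}$$

$$R_m(E,t)=e^{Et}-d_m\int_0^tds\,e^{-d_ms+E(t-s)}=\frac{Ee^{Et}+d_me^{-d_mt}}{E+d_m}. \tag{25}$$

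The function $R_m$ is entire in $E$, and the contour encloses $1$, $0$, $-j$ and $-j-1$. For $m=0$ the contour integral equals $\sinh L-L$, which returns (6).

### 3.4. Distribution amplitudes of pseudoscalar mesons

In [1] the DA is identified by writing the calculated $J$ in the form (2). The same procedure now defines $t$-dependent moments,

$$J(\omega,t)=\frac43\sum_{m=0,2,\dots}\omega^m\langle\xi^m\rangle_t. \tag{26}$$

To find them, note that $W=w(z,\tau)$ and $\bar W=w(\bar z,\tau)$, where $z=-2\omega x/(1+\omega)$ and $\bar z=2\omega\bar x/(1-\omega)$. Equation (15) reads

$$\partial_\tau w=\frac1z\int_0^z\frac{z'w(z',\tau)}{1+z'}\,dz',\qquad w=1+\frac\tau2z+\Big(\frac{\tau^2}{12}-\frac\tau3\Big)z^2+\dots \tag{27}$$

By induction, the coefficient of $z^j$ is a polynomial in $\tau$ with leading term $\tau^j/[j!(j+1)!]$. Let $P_m(\tau)$ be the coefficient of $z^m$ in $w^2/(1+z)$. It has degree $m$ and a positive leading coefficient, and $P_m(0)=1$ for even $m$.

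The coefficient of $\omega^m$ in $W\bar W/D$ is a polynomial in $x$ of degree at most $m$. Its $x^m$ term is found by setting $z=\bar z=-2\omega x$ and $D=1+z$, and equals $(-2x)^mP_m(\tau)$. Orthogonality of the Gegenbauer polynomials then gives $J_m=O(\omega^m)$. After an integration by parts in $s$,

$$\lim_{\omega\to0}\frac{J_m(\omega,t)}{J_m(\omega,0)}=e^{-d_mt}+\int_0^tds\,e^{-d_ms}P_m'(t-s). \tag{28}$$

For $m\ge2$ the right-hand side grows as $t^{m-1}$.

If $\varphi_0\ne6x\bar x$, let $m\ge2$ be the lowest index with $a_m\ne0$. Only $J^{\rm as}$ and $J_m$ contribute to $\langle\xi^m\rangle_t$, so this moment grows in modulus as $t^{m-1}$. Thus *the moments (26) all stay bounded if and only if the initial DA is exactly the asymptotic one.*

For $m=2$ we have $P_2=1-\frac53\tau+\frac5{12}\tau^2$ and $d_2=\frac5{12}$, which gives

$$\langle\xi^2\rangle_t=\frac15+\frac{12}{35}\,a_2\Big(2t-\frac{44}5+\frac{49}5e^{-5t/12}\Big). \tag{29}$$

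For the amplitudes (7), $\langle\xi^2\rangle_0=\frac13\big[1-(\xi_a^2/2+\xi_a^3/3)/N_a\big]$. The parameters of [1] are $\Lambda=1.25$ GeV, $M_u=280$ MeV and $M_s=425$ MeV. They give $a_2\approx0.044$ for $u$ quarks and $a_2\approx-0.066$ for $s$ quarks. In both cases the second moment drifts as $\ln\ln Q^2$ and eventually leaves the interval $[0,1]$ allowed for a non-negative DA.

### 3.5. The real-photon limit

As $\omega\to1$, the residue at $\nu=1$ in (24) survives, because $(1-\omega^2)e^L\to4$. The other singularities can be enclosed by a contour with ${\rm Re}\,\nu\le\epsilon$, so they contribute $O((1-\omega)^{1-\epsilon})$. The limit is therefore smooth, as the power counting of Sect. 3.1 requires.

At $\omega=1$ one has $c_{mj}=(-1)^j(m+j+2)!/[2(m-j)!\,j!\,(j+1)!]$, and hence

$$J_m(1,t)=2\sum_{j=0}^m\frac{(-1)^j(m+j+2)!}{(m-j)!\,(j+1)!\,(j+2)!}\,R_m\Big(\frac j{j+1},t\Big). \tag{30}$$

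In particular,

$$J(1,t)=2\Big[1+a_2\Big(\frac{40}{13}e^{2t/3}-\frac{60}{11}e^{t/2}+\frac{483}{143}e^{-5t/12}\Big)+\dots\Big]. \tag{31}$$

If the expansion (3) ends at $m\ge2$, then $|J(1,t)|$ grows as $e^{mt/(m+1)}$.

The NJL amplitudes have infinitely many components and need a separate argument. Suppose that $\psi(x,0)$ is bounded and vanishes for $x<\delta$ and for $\bar x<\delta$. This covers the $\pi$, $\eta$ and $\eta'$ amplitudes of [1].

At $\omega=1$, Eq. (17) gives $\bar U=\bar xe^\tau$. It also gives $|U|\le x$, because the argument of $I_0$ in $U$ is imaginary. The operator $\mathcal K$ has norm $1/2$ on bounded functions, so $\psi$ and $\partial_s\psi$ are bounded uniformly in $s$. Hence $|J(1,t)|\le{\rm const}\cdot e^t$.

To show that this exponent cannot be lowered, take the Laplace transform of (20) in $t$, denoted by a tilde. By (17), the transform of $e^\tau U$ is $(\bar x^\nu-\bar x)/(\lambda-2)$ with $\nu=1/(\lambda-1)$. Using the symmetry of $\psi$, we have for ${\rm Re}\,\lambda>1$

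$$\tilde J(\lambda)=\frac{2\lambda}{3(\lambda-2)}\int_0^1dx\,\tilde\psi(x,\lambda)\,(x^\nu-x),\qquad \tilde\psi=\big(\lambda+\tfrac12-\mathcal K\big)^{-1}\psi(\cdot,0). \tag{32}$$

The function $\tilde\psi$ is bounded in $x$ and analytic for ${\rm Re}\,\lambda>0$.

Since $g$ is the Green function of $-d^2/dx^2$, for $x<\delta$ one has $(\lambda+\frac12)(x\bar x\tilde\psi)''=-\tilde\psi$. The exponents of this equation at $x=0$ are $0$ and $-1$. Its bounded solution is

$$\tilde\psi=c(\lambda)\sum_{j\ge0}b_j(\lambda)x^j,\qquad b_j=\prod_{i=0}^{j-1}\frac{\lambda+d_i}{\lambda+\frac12},\qquad c(\lambda)=\frac1{2\lambda+1}\int_0^1dx\,\tilde\psi. \tag{33}$$

The last equality is the transform of (19) at $x=0$. For ${\rm Re}\,\lambda>0$ we have $0<|b_j|\le1$.

The analytic function $c$ is not identically zero. Indeed, as $\lambda\to0^+$ the function $\lambda\tilde\psi$ stays bounded and tends in the weighted mean to its $m=0$ component, which is 6. So $\lambda c(\lambda)\to6$.

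The interval $x<\delta$ contributes to $\int dx\,\tilde\psi\,x^\nu$ the series

$$c(\lambda)\sum_{j\ge0}b_j(\lambda)\,\frac{\delta^{\nu+j+1}}{\nu+j+1}.$$

The rest of the integral in (32) is analytic for ${\rm Re}\,\lambda>0$, $\lambda\neq1$. Thus $\tilde J$ continues to this domain, with a pole at $\lambda_j=j/(j+1)$, $j\geq1$, whenever $c(\lambda_j)\ne0$. The points $\lambda_j$ accumulate at $\lambda=1$, where $c$ is analytic, so only finitely many of them can be zeros of $c$.

A bound $|J(1,t)|\le{\rm const}\cdot e^{\lambda_*t}$ with $\lambda_*<1$ would exclude all poles to the right of $\lambda_*$, and is therefore impossible. In terms of $Q^2$, we have shown that the leading-logarithmic form factor satisfies

$$\limsup_{Q^2\to\infty}\frac{\ln|Q^2\mathcal F_P/f_P|}{\ln\ln(Q^2/\mu_0^2)}=\frac{2C_F}{\beta_0}\qquad(\omega=1;\ P=\pi,\eta,\eta'). \tag{34}$$

The exponent is $8/25$ for $n_f=4$. It does not depend on the cut-off, the quark masses or the mixing angle.

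## 4. Discussion and conclusion

Equations (20), (24) and (30) extend the asymptotic coefficient of [1–3] to all leading logarithms of the rainbow-ladder model. At $\omega=0$ they give $J=4/3$ for all $t$, which is the result of [6]. For $\omega\neq0$, setting $W=\bar W=1$ would lead to the ERBL limit with the exponents $d_m<d_m^{\rm QCD}$. This is the slow evolution noted in [7]. Dressing the photon vertices restores the missing part of the anomalous dimensions at first order, but destroys the convergence at higher orders.

The departure from QCD starts at two loops. Normalized at $t=0$, the factor multiplying $a_2$ is

$$1-\frac{25}{12}t+\frac{B}{288}t^2+\dots,\qquad B=\begin{cases}625&\text{QCD, any }\omega,\\ 245&\text{ladder, }\omega\to0,\\ 85&\text{ladder, }\omega=1.\end{cases} \tag{35}$$

For the models of Sect. 3.1, this answers the question raised in [8] at leading-logarithmic accuracy. The ladder vertex does modify the asymptotics, and it does so for two virtual photons as well. The cause is the gluon tail of the kernel, whereas vector-meson poles belong to the power-suppressed regimes of [11]. The effect is a property of the truncation and implies no violation of factorization in QCD.

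In the measured range [13] the effect is small. Take $\mu_0=1$ GeV and the coupling of [6], with $n_f=4$ and $\Lambda_{\rm QCD}=0.234$ GeV. The factor multiplying $a_2$ in (31) then compares with its QCD value as follows.

| $t$ | $Q^2$ (GeV$^2$) | ladder | QCD |
|---|---|---|---|
| 0.25 | $\approx30$ | 0.50 | 0.59 |
| 0.5 | $\approx6\times10^4$ | 0.03 | 0.35 |

For $a_2=0.1$–$0.2$ this term changes the form factor at 30 GeV$^2$ by 1–2%. The slow growth of $t$ and the cancellation (22) explain how a ladder calculation can stay close to the ERBL limit over many decades without converging to it.

Since the unwanted terms are now explicit, they can be removed. Define

$$\mathcal F_P^{\rm matched}=\mathcal F_P^{\rm ladder}+\theta(Q^2-\mu_0^2)\,\frac{f_P}{Q^2}\sum_{m\ge2}a_m\Big[J_m(\omega,0)\,e^{-d_m^{\rm QCD}t}-J_m(\omega,t)\Big]. \tag{36}$$

By (21), the added term is $O(t^2)$. It leaves the low-energy form factor unchanged, including its value at the anomaly point. It supplies the flavor-nonsinglet leading logarithms of QCD for every $\omega$, without counting twice those already generated by the ladder.

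The results have three limitations.

1. All statements about large $t$ concern the leading-power, leading-logarithmic sum. Subleading logarithms have not been summed.
2. Two-gluon mixing in the flavor-singlet channel lies outside the ladder and is not included.
3. The kernels of [6–8] also contain a strong infrared vector exchange, which can dress a photon vertex at leading power. By (14), each vertex rung costs a factor $\omega$, so such soft rungs can only add a term $c_0+c_1t$ to (29). Recovering the ERBL limit would require particular values of both constants, which we have not evaluated for light quarks. For a very heavy quarkonium the soft rungs are negligible, $\varphi_0=\delta(x-\frac12)$ and $a_2=-7/12$. In that case (29) applies to those kernels as it stands.

The vertex solution (17) does not depend on the meson. It can therefore also be used for two-photon transitions to scalar, axial-vector and radially excited states, and as an analytic test of numerical solutions of the vertex equation.

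## References

[1] A. E. Dorokhov, M. K. Volkov, V. L. Yudichev, arXiv:hep-ph/0203136.

[2] I. V. Anikin, A. E. Dorokhov, L. Tomio, Phys. Lett. B **475**, 361 (2000).

[3] A. E. Dorokhov, arXiv:hep-ph/0212156; arXiv:1003.4693.

[4] A. V. Efremov, A. V. Radyushkin, Phys. Lett. B **94**, 245 (1980); G. P. Lepage, S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[5] E. Ruiz Arriola, W. Broniowski, Phys. Rev. D **66**, 094016 (2002).

[6] P. Maris, P. C. Tandy, Phys. Rev. C **65**, 045211 (2002).

[7] K. Raya et al., Phys. Rev. D **93**, 074017 (2016). For a recent review, see K. Raya, arXiv:2611.36428.

[8] G. Eichmann, C. S. Fischer, E. Weil, R. Williams, Phys. Lett. B **774**, 425 (2017).

[9] Z. Xing, J. Kang, L. Chang, arXiv:2611.34030.

[10] B.-X. Shi, arXiv:2612.00505; W. Chen, F. Feng, Y. Jia, G. Tang, arXiv:2612.04216.

[11] I. V. Musatov, A. V. Radyushkin, Phys. Rev. D **56**, 2713 (1997), arXiv:hep-ph/9702443.

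[12] V. G. Gorshkov, V. N. Gribov, L. N. Lipatov, G. V. Frolov, Sov. J. Nucl. Phys. **6**, 95 (1968).

[13] J. Gronberg et al. (CLEO), Phys. Rev. D **57**, 33 (1998); B. Aubert et al. (BaBar), Phys. Rev. D **80**, 052002 (2009); S. Uehara et al. (Belle), Phys. Rev. D **86**, 092007 (2012).
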